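# Diffusion of Unequal Hard-Core Particles in a One-Dimensional Box – Tagged Particle Dynamics for Arbitrary Diffusion Constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the motion of a tagged particle in a single file of $N$ hard-core particles with arbitrary sizes and arbitrary diffusion constants $D_1,\dots,D_N$, confined between reflecting walls. The Bethe ansatz solution for identical particles does not apply to this system. We show that it is described by an explicit harmonic chain, with error bounds whose constants do not depend on $N$, the $D_j$, the choice of tagged particle or the time. Let $a$ be the typical free gap between neighbors. The exponentially time-averaged mean square displacement lies below that of the chain by at most $\tfrac32a^2$, and the order $a^2$ is optimal. The conditional probability density of the tagged particle is an explicit Gaussian, up to an error in the characteristic function which is optimal apart from a logarithmic factor. Three regimes follow: (A) free diffusion for $t\ll a^2/D_k$, where $k$ is the tagged particle; (B) collective motion, in which the mean square displacement is of order $a^2$ times the number of particles that the tagged one drags along; (C) equilibrium, after a time given by a weighted sum of the $1/D_j$. The bound on the mean square displacement extends to files with an additional nearest-neighbor potential.

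## I. Introduction

Particles that cannot overtake each other are found in zeolite pores, in colloidal channels and on DNA, where bound proteins block one another [1]. This type of motion is called single-file diffusion (SFD). In many applications the file is a mixture, and the diffusion constants of its members can differ by orders of magnitude.

For identical particles the theory is well developed. Harris showed that the mean square displacement (MSD) of a tagged particle in an infinite file grows as $t^{1/2}$ [2]. Point particles on a finite interval were treated in [3]. Lizana and Ambjörnsson [4] obtained the exact tagged particle probability density function (tPDF) for equal rods in a box, and identified three time regimes for a particle near the center. Other work covers external forces [5], large deviations [6], higher cumulants for general interactions [7] and, recently, the macroscopic fluctuation theory of Brownian hard rods [8].

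Much less is known when the diffusion constants differ, since a collision is then no longer an exchange of labels. The two-particle problem was solved in [9], and approximate treatments of larger files are given in [9,10]. The main physical tool is harmonization, in which the hard cores are replaced by springs [11,12]. Lomholt and Ambjörnsson [13] solved the resulting chain asymptotically for random friction constants. The replacement itself rests on a local equilibrium argument and on simulations. The closest rigorous results concern the exclusion process on an infinite lattice. Gonçalves and Jara [14] proved a central limit theorem for jump rates that are bounded above and below and whose inverses have a spatial average. Jara [15] treated frictions whose partial sums have a scaling limit, including heavy-tailed ones. These are limit theorems, with no error bound for a given file at a given time.

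The extensions to unequal diffusion constants and to interactions other than hard cores were both posed as open problems in [4]. Here we advance on the works above in three ways. First, we prove that harmonization gives the MSD of *every* hard-core file in a box, with an additive error of the order of one squared gap (up to a logarithm in the time domain). Nothing is assumed about the $D_j$. Second, we obtain the tPDF with an equally uniform error bound. It holds for any tagged particle, central or not, and through the crossover to equilibrium. Third, we extend the Laplace-domain MSD bound to particles that also interact through a potential. To our knowledge, no such uniform bounds were known.

Our method combines three classical ideas: projection onto linear observables [16], estimates in the norm dual to the Dirichlet form [17], and integration by parts in the manner of Stein and Tikhomirov [18]. The new ingredient is an explicit flux, Eq. (15), whose dissipation can be bounded independently of the $D_j$.

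Section II defines the problem. Section III treats the MSD and Sec. IV the tPDF. The time regimes are discussed in Sec. V. The longer derivations are in the appendices.

## II. Problem definition

Particle $j=1,\dots,N$ has size $\Delta_j$, diffusion constant $D_j>0$ and center $y_j$ in the box $[-L/2,L/2]$. The sizes are removed by setting

$$\ell=L-\sum_j\Delta_j,\qquad x_j=y_j+\frac L2-\frac{\Delta_j}2-\sum_{i<j}\Delta_i .\tag{1}$$

With $M=N+1$, the phase space is the simplex $0=x_0\le x_1\le\dots\le x_N\le x_M=\ell$. The gaps are $g_j=x_j-x_{j-1}$, $j=1,\dots,M$. Writing $\partial_j=\partial/\partial x_j$, the $N$-particle density obeys

$$\partial_t\mathcal P=\sum_jD_j\partial_j^2\mathcal P,\qquad (D_{j+1}\partial_{j+1}-D_j\partial_j)\mathcal P\big|_{x_{j+1}=x_j}=0,\tag{2}$$

with $\partial_1\mathcal P=0$ at $x_1=0$ and $\partial_N\mathcal P=0$ at $x_N=\ell$.

The equilibrium density is uniform, and $\langle\cdot\rangle$ denotes the equilibrium average. We use Eq. (2) in its weak form. The average of a function $f$ at time $t$, given the initial configuration, is $e^{-tH}f$. Here $H\ge0$ is the self-adjoint operator associated with

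$$\mathcal E(f,h)=\sum_jD_j\langle\partial_jf\,\partial_jh\rangle\tag{3}$$

on the functions with square-integrable gradient. No boundary condition is imposed on $f$ and $h$ in Eq. (3).

We introduce the frictions $\gamma_j=1/D_j$, the matrix $\Gamma=\mathrm{diag}(\gamma_j)$, and the norms

$$\|f\|^2=\langle|f|^2\rangle,\qquad\|f\|_D^2=\mathcal E(f,\bar f),\qquad\|J\|_\gamma^2=\sum_j\gamma_j\langle|J_j|^2\rangle ,$$

the last one for vector fields. By the Cauchy–Schwarz inequality, $|\langle J\cdot\nabla f\rangle|\le\|J\|_\gamma\|f\|_D$.

The natural length is

$$a=\frac{\ell}{\sqrt{M(M+1)}},\tag{4}$$

which tends to the mean gap for large $N$. *We set $a=1$ in all derivations* and restore it in the results. The letter $C$ denotes numerical constants that depend on no parameter of the problem.

In equilibrium the gaps are distributed as independent exponential variables normalized to have sum $\ell$. Let $\mathrm E_0$ denote the average over independent unit exponentials. For a homogeneous polynomial $F$ of degree $d$ in the gaps, $\langle F\rangle=\ell^d\,\mathrm E_0F/[M(M+1)\cdots(M+d-1)]$. Hence

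$$\langle F\rangle=\mathrm E_0F\quad(d=2),\qquad\langle F\rangle\le\mathrm E_0F\quad(d=4,\ F\ge0).\tag{5}$$

In particular $\mathrm{Cov}(g_i,g_j)=\delta_{ij}-1/M$. The centered positions $u_j=x_j-j\ell/M$ therefore satisfy

$$\langle u_iu_j\rangle=(K^{-1})_{ij}=\frac{i(M-j)}M,\qquad i\le j,\tag{6}$$

where $(Ku)_j=2u_j-u_{j-1}-u_{j+1}$ and $u_0=u_M=0$.

We tag particle $k$ and write $\mathcal S_{\rm eq}=\langle u_k^2\rangle$. As in [4], the tPDF $\rho_k(u_k,t|u_{k,0})$ is the density of the tagged position at time $t$, given its initial value, when the other particles start in conditional equilibrium. The MSD and its exponential time average are

$$\mathcal S(t)=2\big[\mathcal S_{\rm eq}-\langle u_ke^{-tH}u_k\rangle\big],\qquad\tilde{\mathcal S}(z)=z\int_0^\infty e^{-zt}\mathcal S(t)\,dt .\tag{7}$$

By the spectral theorem, $\mathcal S$ is a positive superposition of functions $1-e^{-\lambda t}$. It is thus increasing and concave.

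## III. MSD from a harmonic chain

The harmonic (Rouse) chain with the same frictions and the same covariance (6) is

$$\gamma_j\dot u_j=-(Ku)_j+\sqrt{2\gamma_j}\,\dot W_j,\tag{8}$$

where the $W_j$ are independent Wiener processes. Its $N$ modes solve $K\phi=\lambda\Gamma\phi$ with $\phi\cdot\Gamma\phi=1$, and its MSD is

$$\mathcal S_R(t)=2\sum_\lambda\alpha_\lambda(1-e^{-\lambda t}),\qquad\alpha_\lambda=\frac{\phi_k^2}{\lambda},\qquad\sum_\lambda\alpha_\lambda=\mathcal S_{\rm eq}.\tag{9}$$

For $\mathrm{Re}\,z>0$ define the Green function

$$w(z)=(K+z\Gamma)^{-1}e_k=\sum_\lambda\frac{\phi_k\,\phi}{z+\lambda},\tag{10}$$

where $e_k$ is the $k$th unit vector. Then $\tilde{\mathcal S}_R(z)=2w_k(z)$. For a given time we write $n=w_k(1/t)$. Since $x/(1+x)\le1-e^{-x}\le2x/(1+x)$,

$$2n\le\mathcal S_R(t)\le4n,\qquad\text{and}\qquad|w_k(z)|\le n\ \text{ for }\mathrm{Re}\,z\ge1/t .\tag{11}$$

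To compare the file with the chain, define for any constant vector $p$

$$r_p(f)=\langle(Kp\cdot u)f\rangle-\langle p\cdot\nabla f\rangle .\tag{12}$$

For a Gaussian measure this would vanish identically. For the file it vanishes on linear functions $f$, by Eq. (6).

The linear function $v=\Gamma w\cdot u$ satisfies

$$z\langle vf\rangle+\mathcal E(v,f)=\langle u_kf\rangle-r_w(f).\tag{13}$$

The error $\epsilon=(z+H)^{-1}u_k-v$ therefore obeys $z\langle\epsilon f\rangle+\mathcal E(\epsilon,f)=r_w(f)$. Taking $f=v$ in this relation and $f=\epsilon$ in Eq. (13), and using $r_w(v)=0$, we get $\langle u_k\epsilon\rangle=r_w(\epsilon)$. Equations (6) and (10) give $z\langle u_kv\rangle=\mathcal S_{\rm eq}-w_k$. We arrive at the exact relation

$$\tilde{\mathcal S}_R(z)-\tilde{\mathcal S}(z)=2z\,r_w(\epsilon).\tag{14}$$

For real $z=s>0$ the right-hand side is nonnegative, because $r_w(\epsilon)=s\|\epsilon\|^2+\|\epsilon\|_D^2$.

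The key step is to express $r_w$ through a flux. Let $b_j=w_j-w_{j-1}$ with $w_0=w_M=0$, and set

$$A_i=\sum_{j\le i}b_jg_j,\qquad B_i=-\sum_{j>i}b_jg_j,\qquad V_i=\frac{A_{\min(i,k)}\,B_{\max(i,k)}}{w_k}.\tag{15}$$

Appendix A shows that $\langle V\rangle=w$ and

$$\langle(Kw\cdot u)f\rangle=\langle V\cdot\nabla f\rangle,\qquad\text{so that}\qquad r_w(f)=\langle J\cdot\nabla f\rangle,\quad J=V-w .\tag{16}$$

Then $\|\epsilon\|_D^2\le\mathrm{Re}\,r_w(\bar\epsilon)\le\|J\|_\gamma\|\epsilon\|_D$, which gives $|r_w(\epsilon)|\le\|J\|_\gamma^2$. Appendix B proves that for all frictions

$$s\|J(s)\|_\gamma^2\le\tfrac34\quad(s>0),\qquad|z|\,\|J(z)\|_\gamma^2\le1+\sqrt{8\ln(1+|w_k(z)|)}\quad(\mathrm{Re}\,z>0).\tag{17}$$

Inserting the first bound in Eq. (14) yields our first result. For all $N$, $k$, $D_j$, $\Delta_j$ and $s>0$,

$$\boxed{\ \tilde{\mathcal S}_R(s)-\tfrac32a^2\ \le\ \tilde{\mathcal S}(s)\ \le\ \tilde{\mathcal S}_R(s).\ }\tag{18}$$

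The constant $3/2$ cannot be replaced by anything below $1/3$, even if $\tilde{\mathcal S}_R/a^2$ is required to be large (Appendix B.3).

The second bound in Eq. (17) allows a return to the time domain (Appendix C). For all $t>0$,

$$|\mathcal S(t)-\mathcal S_R(t)|\le Ca^2\Lambda^{3/2},\qquad\Lambda=\ln\!\big(e+\mathcal S_R(t)/a^2\big).\tag{19}$$

In summary, harmonization gives the MSD, including its prefactor, whenever the tagged particle has moved much farther than one gap.

## IV. tPDF for arbitrary diffusion constants

We first fix the entire initial configuration $u$. In the chain, the tagged position at time $t$ is then Gaussian with mean $m=(e^{-t\Gamma^{-1}K}u)_k$ and variance $\mathcal S_{\rm eq}-\langle m^2\rangle=\mathcal S_R(2t)/2$. For real $\theta$ and any linear function $v$ of $u$, define

$$G[v]=\exp\!\Big[i\theta v-\frac{\theta^2}2\big(\mathcal S_{\rm eq}-\langle v^2\rangle\big)\Big].\tag{20}$$

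The characteristic function of the tagged position is $G[m]$ for the chain and $e^{-tH}e^{i\theta u_k}$ for the file. Appendix D proves

$$\big\|e^{-tH}e^{i\theta u_k}-G[m]\big\|\le Ca|\theta|\,\Lambda^{3/4}.\tag{21}$$

Next we average over the initial positions of the untagged particles (Appendix E). This leads to the Gaussian

$$\rho^G_k(u_k,t|u_{k,0})=\frac1{\sqrt{2\pi\Sigma^2}}\exp\!\Big[-\frac{(u_k-\chi u_{k,0})^2}{2\Sigma^2}\Big],\qquad\chi=1-\frac{\mathcal S_R(t)}{2\mathcal S_{\rm eq}},\quad\Sigma^2=\mathcal S_{\rm eq}(1-\chi^2).\tag{22}$$

Let a hat denote the characteristic function in $u_k$. Our main result is that, for all $N$, $k$, $D_j$, $\Delta_j$, $t$ and $\theta$,

$$\boxed{\ \Big\langle\big|\hat\rho_k(\theta,t|u_{k,0})-\hat\rho^G_k(\theta,t|u_{k,0})\big|^2\Big\rangle^{1/2}\le Ca|\theta|\,\Lambda^{3/4},\ }\tag{23}$$

where the average is over $u_{k,0}$. Since $0<\chi<1$, we have $\mathcal S_R/2\le\Sigma^2\le\mathcal S_R$. At the relevant wave numbers, $|\theta|\sim1/\Sigma$, the error is thus $a/\sqrt{\mathcal S_R}$ up to the logarithm. Section V.C shows that this order cannot be improved.

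Equation (23) also controls the cumulative distributions $F$ and $F^G$ of $\rho_k$ and $\rho_k^G$. Esseen's inequality [19, Sec. XVI.3] states that for every $\theta_0>0$

$$\sup|F-F^G|\le\frac1\pi\int_{-\theta_0}^{\theta_0}\frac{|\hat\rho_k-\hat\rho_k^G|}{|\theta|}\,d\theta+\frac{24\max\rho^G_k}{\pi\theta_0}.$$

Averaging over $u_{k,0}$ and choosing $\theta_0=(a\Sigma\Lambda^{3/4})^{-1/2}$ gives

$$\big\langle\sup|F-F^G|\big\rangle\le C\,\Big(\frac{a^2}{\mathcal S_R(t)}\Big)^{1/4}\Lambda^{3/8}.\tag{24}$$

The same argument applies to Eq. (21). For a typical frozen initial configuration the tagged position is therefore also asymptotically Gaussian, with variance $\mathcal S_R(2t)/2$. When $\mathcal S_R\propto t^{1/2}$, this reproduces the known factor $\sqrt2$ between fluctuating and frozen initial conditions [20].

To summarize, Eqs. (1), (9) and (22) give the tPDF of any hard-core file once $\mathcal S_R\gg a^2$. Evaluating them requires only the modes of a tridiagonal $N\times N$ matrix.

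## V. Three time regimes

### A. Short times, $t\ll a^2/D_k$

Here an additive error $a^2$ is too large to be useful, and we argue directly. We have

$$\langle u_k(s+H)^{-1}u_k\rangle=\sup_f\big[2\langle u_kf\rangle-s\langle f^2\rangle-\mathcal E(f,f)\big].$$

Setting $D_j=0$ for $j\ne k$ can therefore only decrease $\tilde{\mathcal S}(s)$. The tagged particle then moves in a fixed cage of length $c=g_k+g_{k+1}$. In such a cage $\tilde{\mathcal S}=(2D_k/s)(1-\tanh\xi/\xi)$, with $\xi=(c/2)\sqrt{s/D_k}$. Since $\langle1/c\rangle=N/\ell\le1/a$, the full system satisfies

$$\tilde{\mathcal S}(s)\ge\frac{2D_k}s\Big(1-\frac2a\sqrt{D_k/s}\Big).$$

The function $d(t)=2D_kt-\mathcal S(t)$ is nonnegative and increasing, because $\mathcal S$ is concave with initial slope $2D_k$. Hence $d(t)\le e\,\tilde d(1/t)$, and

$$1-\frac{2e\sqrt{D_kt}}a\le\frac{\mathcal S(t)}{2D_kt}\le1 .\tag{25}$$

The displacement equals $\sqrt{2D_k}\,W_k(t)+Y(t)$, where $Y$ is the accumulated push from collisions. Under time reversal the displacement is odd and $Y$ is even, so they are uncorrelated, and $\langle Y^2\rangle=d(t)$. For $t\ll a^2/D_k$ the displacement is thus close in mean square to that of a free particle, however fast the neighbors are.

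### B. Intermediate times

Let $R(t)$ be the largest integer $R\le\min(k,M-k)$ such that $a^2R\sum_{|j-k|<R}\gamma_j\le t$. It measures how many particles the tagged one drags along. Then

$$\tfrac23R(t)\le\mathcal S_R(t)/a^2\le16\,[R(t)+1].\tag{26}$$

To prove this, note that $1/n$ is the minimum of $p\cdot(K+\Gamma/t)p$ over vectors with $p_k=1$.

- If $R\ge1$, a tent of half-width $R$ gives $1/n\le3/R$.
- If $R=\min(k,M-k)$, then $p\cdot Kp\ge1/R$.
- If $R<\min(k,M-k)$, either $p_j\ge1/2$ for all $|j-k|\le R$, or $p$ falls by $1/2$ within $R$ steps. In both cases the quadratic form is at least $1/[4(R+1)]$.

Equation (11) now gives Eq. (26).

For equal diffusion constants Eq. (9) becomes

$$\mathcal S_R(t)=\frac{a^2}M\sum_{j=1}^N\frac{\sin^2(\pi jk/M)}{\sin^2(\pi j/2M)}\Big[1-e^{-(4Dt/a^2)\sin^2(\pi j/2M)}\Big].\tag{27}$$

For $1\ll\sqrt{Dt}/a\ll\min(k,M-k)$ this reduces to $a\sqrt{4Dt/\pi}$. For equal sizes $a\simeq(1-\varrho\Delta)/\varrho$ with $\varrho=N/L$, so we recover the single-file law of [4].

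For independent random frictions with density tail $\gamma^{-1-\alpha}$, $0<\alpha<1$, the sum defining $R$ is typically of order $R^{1/\alpha}$. Equations (19) and (26) then give $\mathcal S\sim t^{\alpha/(1+\alpha)}$, the exponent of [12,15]. Moreover, Eq. (18) holds sample by sample and uniformly in $N$. The limiting mobility distribution derived for the chain in [13] therefore applies to the hard-core file itself.

### C. Long times, $t\gg\tau_{\rm eq}$

The sum of the relaxation times $1/\lambda$ is the trace of $K^{-1}\Gamma$:

$$\tau_{\rm eq}=a^2\sum_{j=1}^N\frac{j(M-j)}{M\,D_j}.\tag{28}$$

For many equal particles this is approximately $\ell^2/6D$. By Eq. (9), $\chi\le e^{-t/\tau_{\rm eq}}$, so Eq. (22) relaxes to a centered Gaussian with variance $a^2k(M-k)/M$. The exact limit is the polynomial density $\propto x_k^{k-1}(\ell-x_k)^{N-k}$ of [4], which does not depend on the $D_j$.

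This limit shows that Eq. (23) is sharp. For $t\to\infty$ and then $N\to\infty$ at fixed $k$, with $a=1$,

$$\hat\rho_k\to e^{-ik\theta}(1-i\theta)^{-k}=\exp\big[-k\theta^2/2-ik\theta^3/3+O(k\theta^4)\big].$$

At $\theta=k^{-1/2}$ and for large $k$, this differs from $\hat\rho^G_k$ by $e^{-1/2}|\theta|/3$ to leading order.

## VI. Conclusions and outlook

We have obtained the MSD and the tPDF of a finite single file with arbitrary particle sizes and diffusion constants. The main results are Eqs. (18), (19) and (23). They turn harmonization into a controlled approximation with the single small parameter $a^2/\mathcal S_R$. No homogeneity, self-averaging or scaling limit of the frictions is needed. Appendix F extends Eq. (18) to hard cores with a bounded, smooth nearest-neighbor potential.

Unlike the solution for identical particles in [4], Eq. (22) is not exact at finite $N$, and our bounds do not resolve the far tails of the tPDF. We do not know whether the logarithms in Eqs. (19) and (23) can be removed, or whether the exponent $1/4$ in Eq. (24) can be raised to $1/2$. Initial states far from equilibrium also remain open.

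For experiments, Eq. (18) means that tracking data from a mixed file can be fitted to a linear model with a known worst-case systematic error.

## Appendix A: The flux identity

The field (15) satisfies $V_0=V_M=0$. The difference $V_j-V_{j-1}$ equals $b_jg_jB_k/w_k$ for $j\le k$ and $b_jg_jA_k/w_k$ for $j>k$. It vanishes when $g_j=0$, so $V$ is tangent to every face of the simplex.

Using $\partial_iA_i=b_i$ and $\partial_iB_i=b_{i+1}$, we find

$$\nabla\cdot V=\frac{B_k}{w_k}\sum_{i\le k}b_i+\frac{A_k}{w_k}\sum_{i=k}^Nb_{i+1}=B_k-A_k=-\sum_jb_jg_j=-Kw\cdot u .$$

The last step is a summation by parts with $\sum_jb_j=0$. The divergence theorem gives Eq. (16).

Each $V_i$ is quadratic in the gaps, and its two factors involve disjoint sets of gaps. Put

$$P_i=\sum_{j\le i}|b_j|^2,\qquad P^+=\sum_{j>k}|b_j|^2,\qquad P=P_k+P^+ .$$

For $i\le k$ we have $\mathrm E_0A_i=w_i$ and $\mathrm E_0|A_i|^2=|w_i|^2+P_i$. Likewise $\mathrm E_0B_k=w_k$ and $\mathrm E_0|B_k|^2=|w_k|^2+P^+$. Equation (5) then gives $\langle V_i\rangle=w_i$ and

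$$\langle|J_i|^2\rangle\le P_i+\frac{(|w_i|^2+P_i)\,P^+}{|w_k|^2},\qquad i\le k .\tag{A1}$$

Here and in Appendix B, the statements for $i\ge k$ follow by reflecting the box.

## Appendix B: Bounds on the flux

Equation (10) is equivalent to

$$b_{i+1}-b_i=z\gamma_iw_i-\delta_{ik}.\tag{B1}$$

Multiplying by $\bar w_i$ and summing gives $P+zQ=\bar w_k$, where $Q=\sum_i\gamma_i|w_i|^2$. For $\mathrm{Re}\,z>0$ it follows that $w_k\ne0$ and

$$P^2+|z|^2Q^2\le|w_k|^2 .\tag{B2}$$

### 1. Real argument

For $z=s>0$ all $w_i$ with $1\le i\le N$ are positive, by the maximum principle. Hence $0<b_1\le\dots\le b_k$. Put $\beta_-=b_k$, $\beta_+=-b_{k+1}$ and $\beta=\beta_-+\beta_+$. Then

$$s\gamma_kw_k=1-\beta,\qquad0<\beta_\pm\le w_k,\qquad P_i\le b_iw_i\ \ (i\le k),\qquad P^+\le\beta_+w_k .$$

For $i<k$ we also have $w_i^2+P_i\le w_i(w_i+b_i)\le w_iw_{i+1}\le w_iw_k$. Equation (A1) becomes

$$\langle J_i^2\rangle\le w_i(b_i+\beta_+)\quad(i<k),\qquad\langle J_k^2\rangle\le\beta w_k+\beta_-\beta_+\le\tfrac32\beta w_k .\tag{B3}$$

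Equation (B1) now eliminates the frictions:

$$s\sum_{i<k}\gamma_i\langle J_i^2\rangle\le\sum_{i<k}(b_{i+1}-b_i)(b_i+\beta_+)\le\tfrac12\beta_-^2+\beta_-\beta_+ .$$

Adding the sites $i>k$ and $i=k$, and using $\beta_-\beta_+\le\beta^2/4$, we obtain

$$s\|J\|_\gamma^2\le\tfrac12\beta^2+\beta_-\beta_++\tfrac32\beta(1-\beta)\le\tfrac32\beta-\tfrac34\beta^2\le\tfrac34 .$$

This is the first bound in Eq. (17). Equation (B3) also shows that $\langle J_i^2\rangle\le\frac32w_k$ for every $i$.

### 2. Complex argument

Let $Q_i=\sum_{j<i}\gamma_j|w_j|^2$. Induction with Eq. (B1) gives

$$b_i\bar w_i=P_i+zQ_i,\qquad i\le k .\tag{B4}$$

Since $\mathrm{Re}\,z>0$, this has two consequences for $i\le k$:

$$|w_i|^2-|w_{i-1}|^2=2\,\mathrm{Re}(b_i\bar w_i)-|b_i|^2\ge P_i,\tag{B5}$$

$$|b_i+z\gamma_iw_i|^2-|b_i|^2\ge|z|^2\gamma_i\big(2Q_i+\gamma_i|w_i|^2\big).\tag{B6}$$

At site $k$, Eq. (B1) reads $1/w_k=b_k/w_k+z\gamma_k+(-b_{k+1}/w_k)$. By Eq. (B4) and its mirror image, each of the three terms is a nonnegative combination of $1$ and $z$. They lie in one quadrant, so dropping the last cannot increase the modulus. Thus $|b_k+z\gamma_kw_k|\le1$. Since $b_i+z\gamma_iw_i=b_{i+1}$ for $i<k$, Eq. (B6) implies $|b_i|\le1$ for all $i\le k$.

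Let $\Theta_i=\gamma_i+\dots+\gamma_k$ and $\Theta_{k+1}=0$. We sum Eq. (B6) over $i\le k$, sum by parts, and use Eq. (B5):

$$\frac1{|z|^2}\ge\sum_{i\le k}|w_i|^2(\Theta_i^2-\Theta_{i+1}^2)=\sum_{i\le k}\Theta_i^2\big(|w_i|^2-|w_{i-1}|^2\big)\ge\sum_{i\le k}\Theta_i^2P_i .$$

All $P_i$ are positive, since $b_1=0$ would force $w_k=0$. From $|b_i|^2\le\min(1,P_i)$ we get

$$\sum_{i\le k}\frac{|b_i|^4}{P_i}\le2\sum_{i\le k}\frac{P_i-P_{i-1}}{1+P_i}\le2\ln(1+P).$$

The Cauchy–Schwarz inequality combines the last two displays:

$$\sum_{i\le k}\gamma_iP_i=\sum_{i\le k}\Theta_i|b_i|^2\le\frac{\sqrt{2\ln(1+P)}}{|z|}.$$

Finally, $P_i\le|w_i|^2$ by Eq. (B5), so the second term of Eq. (A1) is at most $2|w_i|^2P/|w_k|^2$. Summing over both sides of $k$ gives

$$|z|\,\|J\|_\gamma^2\le2\sqrt{2\ln(1+P)}+\frac{2|z|QP}{|w_k|^2}.$$

By Eq. (B2), $P\le|w_k|$ and the last term is at most $1$. This proves the second bound in Eq. (17).

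### 3. The order $a^2$ is attained

For real $s$ and $f$, the equation for $\epsilon$ and the Cauchy–Schwarz inequality give

$$r_w(\epsilon)\ge\frac{r_w(f)^2}{s\|f\|^2+\|f\|_D^2}.$$

Take $f=u_k^2-\mathcal S_{\rm eq}$ and $s=D_k/k$. Let $D_j\to\infty$ for $j\ne k$, and then $N\to\infty$. In this limit $x_k$ is Gamma distributed with mean $k$, $w_k=k/2$ and $J_k=u_k/2$. Hence $r_w(f)=k$, $\|f\|^2=2k^2+6k$ and $\|f\|_D^2=4sk^2$. Equation (14) gives $\tilde{\mathcal S}_R-\tilde{\mathcal S}\ge k/[3(k+1)]$, while $\tilde{\mathcal S}_R=k$ can be arbitrarily large.

## Appendix C: From Laplace space to time

Fix $t$ and set $s=(n+2)/t$. For a function $\varphi$ of time, define the smoothed value $\varphi^{(s)}(t)=s\int_0^te^{-s\tau}\varphi(t-\tau)\,d\tau$.

If $\varphi$ is increasing and concave with $\varphi(0)=0$, then $\varphi(t-\tau)\ge(1-\tau/t)\varphi(t)$. It follows that $0\le\varphi(t)-\varphi^{(s)}(t)\le\varphi(t)/(st)$. We have $\mathcal S_R(t)\le4n$. The spectral representation and Eq. (18) also give $\mathcal S(t)\le2\tilde{\mathcal S}(1/t)\le4n$. Smoothing therefore changes $\mathcal S_R-\mathcal S$ by at most $4$.

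By Eq. (14), the Laplace transform of the smoothed difference is $2r_w(\epsilon)\,s/(s+z)$. On the line $z=1/t+i\omega$, Eqs. (11) and (17) give $|r_w(\epsilon)|\le C\Lambda^{1/2}/|z|$. The Bromwich integral converges absolutely and is bounded by

$$C\Lambda^{1/2}\int_{-\infty}^\infty\frac{s\,d\omega}{|z|\,|s+z|}\le C\Lambda^{1/2}\,[1+\ln(st)]\le C\Lambda^{3/2}.$$

This proves Eq. (19).

## Appendix D: The characteristic function

Again let $s=(n+2)/t$. Define

$$p(\tau)=\sum_\lambda\frac{s\,e^{-\lambda\tau}}{s+\lambda}\,\phi_k\phi,\qquad v_\tau=\Gamma p(\tau)\cdot u .$$

Then $p(0)=s\,w(s)$ and $\Gamma\dot p=-Kp$. Since $e^{i\theta u_k}=G[u_k]$, Eq. (21) follows by adding the three estimates below. Throughout, $h$ is an arbitrary function with $\|h\|=1$.

### 1. Removing the fast modes

In this step $w$, $V$ and $J$ are evaluated at $z=s$. Let $Z=Kw\cdot u$, so that $v_0=u_k-Z$. We interpolate with $\Psi_\mu=G[u_k-\mu Z]$, $0\le\mu\le1$.

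Equation (6) gives $\langle u_kZ\rangle=w_k$ and $\langle Z^2\rangle=P\le w_k$. Hence

$$|\Psi_\mu|=e^{-\theta^2(2\mu w_k-\mu^2P)/2}\le e^{-\theta^2\mu w_k/2}.$$

Also $\nabla\Psi_\mu=i\theta c_\mu\Psi_\mu$, where

$$c_\mu=e_k-\mu Kw=(1-\mu)e_k+\mu s\Gamma w .$$

The entries of $c_\mu$ are nonnegative. Their sum is at most $1$, because Eq. (B1) gives $s\sum_i\gamma_iw_i=1+b_M-b_1\le1$. Therefore $\|J\cdot c_\mu\|\le\sqrt{3w_k/2}$.

Differentiation gives $\partial_\mu\Psi_\mu=-(i\theta Z+\theta^2\,w\cdot c_\mu)\Psi_\mu$. Applying Eq. (16) to the function $\Psi_\mu f$, we obtain

$$\partial_\mu\langle\Psi_\mu f\rangle=-i\theta\langle\Psi_\mu V\cdot\nabla f\rangle+\theta^2\langle\Psi_\mu f\,J\cdot c_\mu\rangle .$$

Take $f=e^{-tH}h$, for which $\|f\|\le1$ and $\|f\|_D^2\le1/(2et)$. Since $\|V\|_\gamma^2=Q+\|J\|_\gamma^2\le(w_k+\frac34)/s\le t$, the first term is at most $|\theta|/2$ in modulus. The integral of the second over $\mu$ is at most $\sqrt{3w_k/2}\,\min(\theta^2,2/w_k)\le\sqrt3\,|\theta|$. Thus

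$$\big\|e^{-tH}\big(G[u_k]-G[v_0]\big)\big\|\le3|\theta| .\tag{D1}$$

### 2. Evolving the slow modes

Put $\Phi_\tau=G[v_\tau]$, $\sigma_\tau^2=\mathcal S_{\rm eq}-\langle v_\tau^2\rangle\ge0$ and $q_\tau=p\cdot\Gamma p$. Then

$$\dot v_\tau=-Kp\cdot u,\qquad\frac{d\sigma_\tau^2}{d\tau}=2q_\tau,\qquad D_j\partial_j\Phi_\tau=i\theta p_j\Phi_\tau .$$

With $f_\tau=e^{-(t-\tau)H}h$, these relations and Eq. (12) give

$$\frac d{d\tau}\langle\Phi_\tau f_\tau\rangle=\langle\dot\Phi_\tau f_\tau\rangle+\mathcal E(\Phi_\tau,f_\tau)=-i\theta\,r_{p(\tau)}(\Phi_\tau f_\tau).$$

By the product rule,

$$\|\Phi_\tau f_\tau\|_D\le\|f_\tau\|_D+|\theta|\,q_\tau^{1/2}e^{-\theta^2\sigma_\tau^2/2}.$$

The square of each term on the right has integral at most $1/2$ over $[0,t]$. For the first term this follows from $d\|f_\tau\|^2/d\tau=2\|f_\tau\|_D^2$, and for the second from $d\sigma^2_\tau=2q_\tau d\tau$.

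Let $\|r\|_*=\sup\{|r(f)|:\|f\|_D\le1\}$. The Cauchy–Schwarz inequality yields

$$\big\|G[v_t]-e^{-tH}G[v_0]\big\|^2\le2\theta^2\int_0^t\|r_{p(\tau)}\|_*^2\,d\tau .$$

The Laplace transform of $p$ is $s[w(z)-w(s)]/(s-z)$, and Eq. (16) gives $\|r_{w(z)}\|_*\le\|J(z)\|_\gamma$. The map $p\mapsto r_p$ is linear and $\|\cdot\|_*$ is a Hilbert norm, so Plancherel's theorem applies on the line $z=1/t+i\omega$. On this line $|s-z|^2\ge s^2/4+\omega^2$. With Eq. (17) we find

$$\int_0^t\|r_{p(\tau)}\|_*^2\,d\tau\le C\int_{-\infty}^\infty\frac{s^2\,d\omega}{s^2/4+\omega^2}\Big(\frac{\Lambda^{1/2}}{|z|}+\frac1s\Big)\le C\Lambda^{3/2}.$$

Therefore

$$\big\|G[v_t]-e^{-tH}G[v_0]\big\|\le C|\theta|\Lambda^{3/4}.\tag{D2}$$

### 3. Restoring the fast modes

The mode amplitudes $\phi\cdot\Gamma u$ are uncorrelated and have variances $1/\lambda$. Both $xe^{-2x}$ and $x^2e^{-2x}$ are at most $x/(1+x)$, and $n=\sum_\lambda\alpha_\lambda\lambda t/(1+\lambda t)$. Hence

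$$\|m-v_t\|^2=\sum_\lambda\frac{\alpha_\lambda\lambda^2e^{-2\lambda t}}{(s+\lambda)^2}\le\frac n{(st)^2}\le1,$$

$$0\le\langle m^2\rangle-\langle v_t^2\rangle\le\sum_\lambda\frac{2\alpha_\lambda\lambda e^{-2\lambda t}}s\le\frac{2n}{st}\le2 .$$

It follows that

$$\|G[m]-G[v_t]\|\le|\theta|+(1-e^{-\theta^2})\le2|\theta|.\tag{D3}$$

## Appendix E: Averaging over the untagged particles

The entries of $e^{-t\Gamma^{-1}K}$ are the transition probabilities of a random walk absorbed at $0$ and $M$. Therefore $m=\sum_jd_j'(g_j-\ell/M)$ with $0\le d_j'\le1$.

Divide the gaps into the two blocks $j\le k$ and $j>k$, and let $d_j$ be $d_j'$ minus its block average. Then $m$ is a multiple of $u_k$ plus $\zeta=\sum_jd_jg_j$, and $\zeta$ is uncorrelated with $u_k$. Since $\langle mu_k\rangle=\chi\mathcal S_{\rm eq}$,

$$m=\chi u_k+\zeta,\qquad q_0:=\langle\zeta^2\rangle=\sum_jd_j^2=\langle m^2\rangle-\chi^2\mathcal S_{\rm eq}.$$

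For $i,j$ in the same block, the field $g_ig_j(\partial/\partial g_i-\partial/\partial g_j)$ is tangent to the faces of the simplex. It leaves $u_k$ fixed and has divergence $g_j-g_i$. A block of size $\kappa$ contributes $\kappa^{-1}\sum_{i<j}(d_i-d_j)(g_i-g_j)$ to $\zeta$. For any $h=h(u_k)$, integration by parts thus gives

$$\langle\zeta e^{i\theta\zeta}h\rangle=i\theta\langle Te^{i\theta\zeta}h\rangle,\qquad T=\sum_{i<j}T_{ij}g_ig_j .$$

Here $T_{ij}=(d_i-d_j)^2/\kappa$ within a block, and $T_{ij}=0$ between blocks.

We have $\langle T\rangle=\sum_{i<j}T_{ij}=q_0$, and each row sum of $T_{ij}$ is at most $1$. By Eq. (5),

$$\|T-q_0\|^2\le\sum_i\Big(\sum_jT_{ij}\Big)^2+\sum_{i<j}T_{ij}^2\le3q_0 .$$

The function $\psi(\theta)=\langle e^{i\theta\zeta}h\rangle$ obeys $\psi'=-\theta q_0\psi-\theta\langle(T-q_0)e^{i\theta\zeta}h\rangle$. Integrating this equation for $\|h\|=1$ gives

$$\big|\psi(\theta)-e^{-\theta^2q_0/2}\langle h\rangle\big|\le\sqrt{3q_0}\;\frac{1-e^{-\theta^2q_0/2}}{q_0}\le\sqrt{3/2}\,|\theta| .$$

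If $q_0=0$, the left-hand side vanishes.

The conditional average of $G[m]$ given $u_k$ is therefore within $\sqrt{3/2}\,|\theta|$ of $\exp(i\theta\chi u_k-\theta^2\Sigma^2/2)$ in the norm $\|\cdot\|$. Conditional averaging does not increase this norm, so Eq. (21) implies Eq. (23).

## Appendix F: Nearest-neighbor potentials

Let each gap carry an energy $U(g_j)$, in units of $k_BT$, where $U$ is bounded and continuously differentiable on $[0,\infty)$. The dynamics is given by Eq. (3) with the equilibrium weight $\prod_je^{-U(g_j)}$. The gaps are exchangeable and have a fixed sum, so $\mathrm{Cov}(g_i,g_j)=a^2(\delta_{ij}-1/M)$ for some $a$. We take this as the definition of $a$ and show that

$$0\le\tilde{\mathcal S}_R(s)-\tilde{\mathcal S}(s)\le C_Ua^2,\tag{F1}$$

where $C_U$ depends only on $U$ and on the mean gap $\bar g=\ell/M$.

The derivation of Eq. (14) used only the covariance, so the lower bound holds as before. Since $\tilde{\mathcal S}_R\le2\mathcal S_{\rm eq}\le a^2M/2$, it suffices to prove the upper bound for large $M$.

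Let $\nu(g)\propto e^{-U(g)-\Pi g}$ be the probability density with $\Pi>0$ chosen to give mean $\bar g$, and let $\sigma^2$ be its variance. Define

$$\eta(g)=g-\bar g,\qquad\vartheta(g)=\frac1{\nu(g)}\int_g^\infty\eta\,\nu\,dg' .$$

Then $\vartheta(0)=0$, $|\vartheta|\le C_U(1+g)$, $(\vartheta\nu)'=-\eta\nu$, and $\vartheta$ has mean $\sigma^2$ under $\nu$.

The joint density of any $l\le2M/3$ gaps is the product density multiplied by $\nu^{*(M-l)}(\ell-\sum g)/\nu^{*M}(\ell)$, where the star denotes convolution. The local limit theorem states that, for a bounded density with finite variance, the standardized convolutions converge uniformly to the normal density [19, Sec. XV.5]. The factor is therefore at most $C_U$.

We split each sum over gaps into two halves and use the moment bounds for independent variables. Applied to $(M-1)a^2=\langle\sum_j\eta(g_j)^2\rangle$, this gives $|a^2-\sigma^2|\le C_UM^{-1/2}$. For any real $c_j$ it also gives

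$$\Big\langle\Big(\sum_jc_j\eta(g_j)\Big)^4\Big\rangle+\Big\langle\Big(\sum_jc_j[\vartheta(g_j)-a^2]\Big)^4\Big\rangle\le C_U\Big(\sum_jc_j^2\Big)^2.\tag{F2}$$

In Eq. (F2) we replaced $\sigma^2$ by $a^2$, using $|\sum_jc_j|^2\le M\sum_jc_j^2$. For large $M$, $a$ is bounded above and away from zero, so we may again set $a=1$.

Define $V$ by Eq. (15) with $\vartheta(g_j)$ in place of $g_j$. It is still tangent to the faces of the simplex. Let $Z_-=\sum_{j\le k}b_j\eta(g_j)$ and $Z_+=\sum_{j>k}b_j\eta(g_j)$, so that $Kw\cdot u=Z_-+Z_+$. Integration by parts against $\prod_j\nu(g_j)$ gives $w_k\langle V\cdot\nabla f\rangle=\langle(B_kZ_-+A_kZ_+)f\rangle$. With $J=V-w$,

$$r_w(f)=\langle J\cdot\nabla f\rangle+\langle Xf\rangle,\qquad X=\Big(1-\frac{B_k}{w_k}\Big)Z_-+\Big(1-\frac{A_k}{w_k}\Big)Z_+ .$$

Equation (F2) and the Cauchy–Schwarz inequality give $\|X\|^2\le C_UP_kP^+/w_k^2\le C_U$. For $i\le k$ we can write $J_i=(A_i-w_i)+A_i(B_k-w_k)/w_k$, so they also give Eq. (A1) with an extra factor $C_U$. Appendix B.1 then yields $s\|J\|_\gamma^2\le C_U$.

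Finally, $r_w(\epsilon)=s\|\epsilon\|^2+\|\epsilon\|_D^2\le\|J\|_\gamma\|\epsilon\|_D+\|X\|\,\|\epsilon\|$ implies $r_w(\epsilon)\le\|J\|_\gamma^2+\|X\|^2/s$. Inserting this in Eq. (14) proves Eq. (F1).
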